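\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{conj}[theor]{Conjecture}
\newtheorem{defin}[theor]{Definition}
\def\BZ{\mathbb Z}\def\BR{\mathbb R}\def\BC{\mathbb C}\def\BE{\mathbb E}
\def\CH{\mathrm{CH}}\def\aCH{\widehat{\mathrm{CH}}}
\def\adeg{\widehat{\deg}\,}\def\Prim{\mathrm{Prim}}\def\tr{\mathrm{tr}\,}
\def\Ha{\mathcal H}\def\D{\mathcal D}\def\N{\mathcal N}
\def\ba{\mathbf a}\def\dG{d\Gamma}\def\db{\bar\partial}
\def\<{\langle}\def\>{\rangle}

\title{The arithmetic standard conjectures on Grassmannians of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
The arithmetic hard Lefschetz and Hodge index conjectures of Gillet and Soul\'e
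are proved, in all codimensions and for all arithmetically ample Hermitian line
bundles, on every Grassmannian $G(k,N)$ over $\BZ$ whose rank $\min(k,N-k)$
exceeds an absolute constant. For a metric of positive curvature they are shown
to be equivalent to the positivity of the height. In arbitrary rank they are
obtained once the normalised height exceeds $C/\sqrt N$. The main step is the
determination of the largest eigenvalue of a pair interaction of fermions on
the sphere.
\end{abstract}
\tableofcontents

\section{Introduction}

The arithmetic Chow groups $\aCH^p(X)_\BR$ of a regular, projective and flat
scheme $X$ over $\BZ$ of relative dimension $n$ carry a real-valued intersection
pairing which generalises heights. A Hermitian line bundle $\overline{\mathcal M}$
acts on them through the class $\hat L:=\hat c_1(\overline{\mathcal M})$. It is
called arithmetically ample if $\mathcal M$ is ample, its Chern form is K\"ahler
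and all horizontal subvarieties have positive height. Gillet and Soul\'e
\cite{GS} conjectured that for a suitable metric $\hat L$ behaves like a K\"ahler
class. The precise form of the conjecture is due to Soul\'e \cite[\S5.3]{So}.

\begin{conj}\label{conj}
Let $\overline{\mathcal M}$ be arithmetically ample and $2p\le n+1$.
\begin{itemize}
\item[(a)] The map $\hat L^{n+1-2p}:\aCH^p(X)_\BR\to\aCH^{n+1-p}(X)_\BR$ is bijective.
\item[(b)] If $y\in\aCH^p(X)_\BR$ is nonzero and $\hat L^{n+2-2p}y=0$, then
$(-1)^p\,\adeg(y^2\hat L^{n+1-2p})>0$.
\end{itemize}
\end{conj}

On arithmetic surfaces, (b) goes back to Faltings \cite{Fa} and Hriljac
\cite{Hr}. Moriwaki \cite{Mo} proved it for $p=1$ in any dimension. K\"unnemann
\cite{Ku} reduced the conjecture to Arakelov Chow groups and verified it for
projective spaces. For varieties with a cellular decomposition,
K\"unnemann--Maillot \cite{KM} and Takeda \cite{Tak} obtained (a) and (b) after
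a suitable rescaling of the metric.

The closest earlier work is that of Kresch and Tamvakis \cite{KT}. Using the
arithmetic Schubert calculus which originates in \cite{Ma,Tam}, they proved the
conjecture for the Grassmannian of lines with its Fubini--Study metric. There the
primitive cohomology has dimension at most one in each degree, and the problem
becomes an estimate for Racah polynomials. The goal of this paper is to treat
Grassmannians of large rank, with arbitrary metrics and without rescaling.

\begin{theor}\label{main}
There is an absolute constant $k_0$ with the following property. Let $X=G(k,N)$
be the Grassmannian over $\BZ$ of $k$-planes in $N$-space, with
$\min(k,N-k)\ge k_0$. Let $\overline{\mathcal M}$ be a Hermitian line bundle on
$X$ whose Chern form is K\"ahler. Then (a) and (b) hold for all $p$ if and only
if $\adeg\hat L^{n+1}>0$. In particular, Conjecture \ref{conj} holds on $X$ for
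every arithmetically ample line bundle.
\end{theor}

The proof uses a compactness argument and gives no value for $k_0$. For ranks
below $k_0$ we do not prove the conjecture, but only the following statement.

\begin{theor}\label{main2}
There is an absolute constant $C$ such that on every Grassmannian $G(k,N)$, and
for every metric on $\mathcal O(1)$ with K\"ahler Chern form, (a) and (b) hold
for all $p$ provided that
\[
\frac{\adeg\hat L^{n+1}}{(n+1)\deg\mathcal O(1)}>\frac C{\sqrt N}.
\]
\end{theor}

In Section \ref{s2} we attach a height $h(\gamma)$ to each primitive class
$\gamma$, such that $h(1)$ is the normalised height above. The conjecture follows
if all these heights are positive, and $h(\gamma)-h(1)$ is smallest for the
Fubini--Study metric. In Section \ref{s3} the cohomology is identified with
$\Lambda^kV$, where $V=H^0(\mathbb P^1\BC,\mathcal O(N-1))$. For the Fubini--Study
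metric the heights are then given by an operator
$H_U=\sum_{i<j}(T_U)_{ij}$, where $T_U$ is the Toeplitz operator of an explicit
positive function $U$ on $\mathbb P^1\BC\times\mathbb P^1\BC$. Let $E(k)$ be the
largest eigenvalue of $H_U$ on $\Lambda^kV$, and let $E_0(k)$ be its eigenvalue on
the class $1$. Both theorems follow from the next result.

\begin{theor}\label{spectral}
For $k_0\le k\le N/2$ one has $E(k)=E_0(k)$.
\end{theor}

In physical terms, $\Lambda^kV$ describes $k$ fermions in the lowest Landau
level, and the class $1$ is the maximum density droplet (see \cite{MYJ}).
Theorem \ref{spectral} is thus an exact quantum version of the Riesz
rearrangement inequality. Its classical counterpart only yields an asymptotic
equality (Section \ref{s6}), which is far too coarse for classes of small
codimension. These are treated in Section \ref{s5}, using an exact operator
inequality proved in Section \ref{s4}.

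\section{Heights of primitive classes}\label{s2}

Let $X=G(k,N)$ and $n=k(N-k)$. By duality we assume $2k\le N$. The conjecture
does not change if $\hat L$ is multiplied by a positive number. Hence we may take
$\hat L=\hat L_0+a(\varphi)$, where $\hat L_0$ is the class of $\mathcal O(1)$ with
its Fubini--Study metric and $\omega=\omega_0+dd^c\varphi$ is K\"ahler. Here
$dd^c=\frac i{2\pi}\partial\db$ and $\adeg a(\eta)=\frac12\int\eta$. Set
$\ba:=a(1)$, $L:=c_1(\mathcal O(1))$ and $m:=n+1-2p$.

We use two known facts. First, each of (a), (b) is equivalent to the same
statement for the subgroup $\CH^p(\overline X)_\BR$ of classes with
$\omega$-harmonic curvature form (\cite{Ku}, see the introduction of \cite{KT}).
This reduction only involves the K\"ahler form $\omega$. Secondly,
$\CH^p(X)_\BR=H^{2p}(X(\BC),\BR)$, and there is an exact sequence
\cite[Prop.~6]{KM}
\[
0\to\CH^{p-1}(X)_\BR\xrightarrow{\ \ba\ }\CH^p(\overline X)_\BR\to\CH^p(X)_\BR\to0.
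\]
Let $\Prim^p$ be the kernel of $L^m$ on $\CH^p(X)_\BR$. It vanishes if $2p=n+1$.

\begin{defin}
For $0\ne\gamma\in\Prim^p$ and a lift $\hat\gamma\in\CH^p(\overline X)_\BR$ set
\[
h_\varphi(\gamma):=\frac{\adeg(\hat\gamma^2\hat L^m)}{m\int\gamma^2L^{m-1}}.
\]
\end{defin}

This does not depend on the lift, as $\gamma L^m=0$. The following criterion
extends \cite[Th.~2]{KT}.

\begin{prop}\label{crit}
If $h_\varphi(\gamma)>0$ for all nonzero primitive classes $\gamma$, then (a) and
(b) hold for all $p$.
\end{prop}
\begin{proof}
Consider the form $Q_p(y)=\adeg(y^2\hat L^m)$ on $\CH^p(\overline X)_\BR$. The
subspace $\ba\,\CH^{p-1}(X)_\BR$ is isotropic. By the classical hard Lefschetz
theorem it meets the kernel of $Q_p$ trivially. Its orthogonal space is the
preimage of $\Prim^p$, and the induced form on $\Prim^p$ is definite of sign
$(-1)^p$ by assumption. Thus $Q_p$ is nondegenerate of signature
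$(-1)^p\dim\Prim^p$. This gives (a), since source and target have equal dimension.

Consequently $\CH^p(\overline X)_\BR$ is the orthogonal sum of
$\hat L\,\CH^{p-1}(\overline X)_\BR$, on which $Q_p$ equals $Q_{p-1}$, and of
$\ker\hat L^{m+1}$. The latter space has dimension $\dim\Prim^p+\dim\Prim^{p-1}$.
Its signature is $(-1)^p$ times this number, which proves (b).
\end{proof}

The next proof follows the usual pattern of convexity along K\"ahler geodesics
(see \cite{Be}). The inequality behind it is analogous to the semipositivity of
the biextension metric \cite{PP}.

\begin{theor}\label{convex}
For every K\"ahler potential $\varphi$ and every nonzero primitive $\gamma$,
\[
h_\varphi(\gamma)-h_\varphi(1)\ge h_0(\gamma)-h_0(1).
\]
\end{theor}
\begin{proof}
Let $\varphi_t$ be a smooth path of K\"ahler potentials from $0$ to $\varphi$. Put
$u=\dot\varphi_t/2\pi$, so that $\dot\omega=i\partial\db u$. The
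$\omega_t$-harmonic form $\alpha$ representing $\gamma$ satisfies
$\alpha\omega^m=0$. The variation of the lift $\hat\gamma$ is of the form
$a(\dot\eta)$ and therefore does not contribute to that of $h$. Thus
\begin{equation}\label{first}
\frac d{dt}h_{\varphi_t}(\gamma)=\pi\int u\,d\mu^\gamma,\qquad
d\mu^\gamma:=\frac{\alpha^2\omega^{m-1}}{\int\alpha^2\omega^{m-1}}.
\end{equation}
By the pointwise Hodge--Riemann relations, $\mu^\gamma$ is a probability measure.
We claim that
\begin{equation}\label{second}
\frac d{dt}\int u\,d\mu^\gamma\ge\int(\dot u-|\partial u|^2)\,d\mu^\gamma,
\quad\text{with equality for }\gamma=1.
\end{equation}

Define the $(1,0)$-vector field $v$ by $\iota_v\omega=-i\db u$, so that
$\iota_v\partial u=-|\partial u|^2$. With the Green operator $G$ set
$b=\iota_v\alpha$, $b'=\partial^*G\dot\alpha$ and $\beta=b+b'$. Contracting and
differentiating $\alpha\omega^m=0$ gives
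\[
b\,\omega^m=im\,\db u\wedge\alpha\omega^{m-1},\qquad
\dot\alpha\,\omega^m=-m\,\dot\omega\,\alpha\omega^{m-1}.
\]
In particular $b\,\omega^{m+1}=0$ and $\dot\alpha\,\omega^{m+1}=0$. As $\dot\alpha$
is $\partial\db$-exact, the K\"ahler identities show that $b'$ is $\db$-exact,
that $\partial b'=\dot\alpha$ and that $b'\omega^{m+1}=0$. Hence $\beta$ is a
primitive $(p-1,p)$-form with $\partial(\beta\omega^m)=0$. Since $\bar b'$ is
$\partial$-exact, $\int\beta\wedge\bar b'\omega^m=0$. Stokes' theorem yields
\[
\int b'\wedge\bar b\,\omega^m=im\int\partial u\wedge b'\alpha\omega^{m-1}
=-im\int u\,\dot\alpha\,\alpha\omega^{m-1}.
\]
Contracting the vanishing form $\partial u\wedge\alpha^2\omega^{m-1}$ with $v$ we
find
\[
2\,\partial u\wedge b\,\alpha\omega^{m-1}
=-|\partial u|^2\alpha^2\omega^{m-1}+(m-1)\,i\partial u\wedge\db u\wedge\alpha^2\omega^{m-2},
\]
and therefore
\[
\int b\wedge\bar b\,\omega^m=-\frac{im}2\int
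\big(|\partial u|^2\alpha^2\omega^{m-1}+(m-1)\,u\,\dot\omega\,\alpha^2\omega^{m-2}\big).
\]
Adding the two integrals we obtain
\[
\frac d{dt}\int u\,\alpha^2\omega^{m-1}
=\int(\dot u-|\partial u|^2)\,\alpha^2\omega^{m-1}+\frac{2i}m\int\beta\wedge\bar\beta\,\omega^m.
\]
The last term has sign $(-1)^p$ by the Hodge--Riemann relations, and it vanishes
for $p=0$. This proves (\ref{second}).

By Chen \cite{Ch}, for each $\delta>0$ there is a unique smooth path from $0$ to
$\varphi$ with $(\dot u-|\partial u|^2)\,\omega_t^n=\delta\omega_0^n$. By
uniqueness it is invariant under complex conjugation. Along this path the second
derivative of $h_{\varphi_t}(\gamma)-h_{\varphi_t}(1)$ is at least $-\pi\delta$.
At $t=0$ the form $\alpha$ is $\mathbf U(N)$-invariant. Hence $\mu^\gamma=\mu^1$
there, and the first derivative vanishes by (\ref{first}). Now let $\delta\to0$.
\end{proof}

\section{The Fubini--Study metric and a pair interaction}\label{s3}

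For $\varphi=0$ the groups $\CH^*(\overline X)_\BR$ form a ring. Let $S,Q$ be the
tautological bundles, $y_1,\dots,y_k$ the arithmetic Chern roots of
$\overline S^*$ and $p_d$ their power sums. Set $\Ha_d=\sum_{j=1}^d1/j$.
Tamvakis' formula for Bott--Chern forms \cite[Th.~3]{Tam} states that
\[
\hat p_{d+1}(\overline S^*)+\hat p_{d+1}(\overline Q^*)=(d+1)\Ha_d\,\ba\,p_d.
\]
As $\ba^2=0$, Newton's identities show that the product of the Chern polynomials
of $\overline S^*$ and $\overline Q^*$, with roots $y_i$ for the first factor, is
$y^N-\ba\sum_{d=1}^{N-1}\Ha_dp_dy^{N-1-d}$. So this polynomial vanishes at each $y_i$.

Put $V=\BC[y]/(y^N)$. We identify $\CH^*(X)_\BC$ with $\Lambda^kV$ by sending the
Schur class $\det(y_i^{a_j})/\det(y_i^{j-1})$ to
$y^{a_1}\wedge\dots\wedge y^{a_k}$. The same quotients of determinants define
lifts $s\mapsto\hat s$ to $\CH^*(\overline X)_\BR$. For $Y\in\mathrm{End}\,V$ let
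$\dG(Y)=\sum_iY_i$ be the induced operator on $\Lambda^kV$. If $J_+$ denotes
multiplication by $y$, then $p_d$ acts as $\dG(J_+^d)$. Let $R_d$ map $y^{N-1}$ to
$y^{N-1-d}$ and the other monomials to $0$. Replacing the exponent $N$ by means
of the relation above, we get
\begin{equation}\label{pieri}
\hat L_0\hat s=\widehat{Ls}+\ba Bs,\qquad
B=\sum_{d=1}^{N-1}\Ha_d\,\dG(J_+^d)\,\dG(R_d).
\end{equation}

We regard $V$ as the irreducible unitary representation of $\mathbf{SU}(2)$ with
raising operator $J_+$. The normalised monomials $e_0,\dots,e_{N-1}$ satisfy
$J_+e_{a-1}=A_ae_a$ with $A_a=\sqrt{a(N-a)}$. Primitive classes are the lowest
weight vectors of $\Lambda^kV$, and the codimension $p$ will be called their
degree. The class $1$ is proportional to
$\psi_k:=e_0\wedge\dots\wedge e_{k-1}$.

Decompose $\mathrm{End}\,V=\bigoplus_{d=0}^{N-1}\mathfrak g_d$ with
$\mathfrak g_d$ irreducible of dimension $2d+1$. Let
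$\Omega_d=\sum T\otimes T^*$, summed over an orthonormal basis of
$\mathfrak g_d$. On $V\otimes V$ set
\[
\mathcal S=\sum_{d=0}^{N-1}\frac{\Ha_d}{2d+1}\,\Omega_d.
\]

\begin{prop}\label{average}
The average $\overline B$ of $B$ over $\mathbf{SU}(2)$ equals
$2\sum_{i<j}\mathcal S_{ij}$ plus a constant. The number $2h_0(1)$ is its
eigenvalue on $\psi_k$, and $2h_0(\gamma)$ is at least its smallest eigenvalue.
\end{prop}
\begin{proof}
One-particle operators average to constants. Since $J_+^d\in\mathfrak g_d$ and
$\tr(J_+^dR_d)=1$, the average of $J_+^d\otimes R_d$ is $\Omega_d/(2d+1)$. This
gives the first claim. For $\gamma,\gamma'\in\Prim^p$, Eq.~(\ref{pieri}) implies
\[
2\,\adeg(\hat\gamma'\hat\gamma\hat L_0^m)=\sum_{i=0}^{m-1}\int\gamma'L^iBL^{m-1-i}\gamma.
\]
The difference $B-\overline B$ has weight zero and no invariant component, so it
is of the form $[L,C]$. It contributes $\int\gamma'[L^m,C]\gamma=0$. Hence the sum
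equals $m\int\gamma'L^{m-1}\overline B\gamma$. Thus $\overline B$ is self-adjoint
for the definite form $\int\gamma'L^{m-1}\gamma$ on $\Prim^p$, and $2h_0(\gamma)$
is a Rayleigh quotient.
\end{proof}

Now realise $V$ as the space of holomorphic sections of $\mathcal O(N-1)$ on the
sphere, with $e_a$ proportional to $\binom{N-1}a^{1/2}x^a$. The function
$t=|x|^2/(1+|x|^2)$ is uniformly distributed on $[0,1]$, and $|e_a|^2$ is the
density $\pi_a(t)$ of the law $\mathrm{Beta}(a+1,N-a)$. For two points at angular
distance $\theta$ put $\sigma=\sin^2(\theta/2)$. A bounded function $U(\sigma)$
defines an invariant Toeplitz operator $T_U$ on $V\otimes V$. We write $T_z$ for
the one associated to
\[
U_z(\sigma)=(1+z\sigma)^{-N-1}\qquad(z>0).
\]
Recall that $V\otimes V$ is the sum of the representations of spin
$J=0,\dots,N-1$, and that $\Lambda^2V$ consists of those with $N-1-J$ odd. For
integers $s\ge0$ define
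\[
\beta_s(d)=\frac{s(s-1)\cdots(s-d+1)}{(s+2)\cdots(s+d+1)},\qquad
\Theta_s=\sum_{d=0}^{N-1}\beta_s(d)\,\Omega_d.
\]
The eigenvalues of $\Theta_s$ computed below are, up to normalisation, those of
the $R$-matrix of \cite{KRS}.

\begin{lemma}\label{theta}
On $V\otimes V$ one has
\begin{equation}\label{small}
T_z=(1+z)^{-N}\sum_{s=0}^{N-1}\binom N{s+1}z^s\,\Theta_s.
\end{equation}
For $s\ge N$ one has on $\Lambda^2V$
\begin{equation}\label{large}
\Theta_s=-\frac{(s+1)!}{N!\,(s-N)!}\int_0^\infty z^N(1+z)^{-s-1}T_z\,dz.
\end{equation}
\end{lemma}
\begin{proof}
Let $\hat U(d)=\int_0^1U(\sigma)P_d(1-2\sigma)\,d\sigma$ be the Legendre
coefficients of $U$. Those of $(s+1)(1-\sigma)^s$ are $\beta_s(d)$. By the
Funk--Hecke formula, the Toeplitz operator of a normalised spherical harmonic of
degree $d$ has squared Hilbert--Schmidt norm $N\beta_{N-1}(d)$. Thus
$T_U=N\sum_d\hat U(d)\beta_{N-1}(d)\Omega_d$. Expand $U_z$ in powers of
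$1-\sigma$ and apply Pfaff's transformation to the resulting hypergeometric
series. This gives
\[
N\hat U_z(d)\beta_{N-1}(d)=\frac{N!\,d!\,z^d(1+z)^{-N}}{(N-d-1)!\,(2d+1)!}\,
{}_2F_1(d+1-N,d+1;2d+2;-z),
\]
which agrees term by term with the coefficient of $\Omega_d$ in (\ref{small}).

Next we compute eigenvalues. In homogeneous coordinates, spin $J$ contains the
vector $(x_0y_1-x_1y_0)^jx_0^Jy_0^J$ with $j=N-1-J$. By Cayley's $\Omega$-process
its squared Fock norm is $j!\,(2J+2)_jJ!^2$. Its squared $L^2$-norm is this number
divided by $(j+J+1)!^2$. Taking the quotient of the values for $j+r$ and $j$, we
see that $T_{\sigma^r}$ acts on spin $J$ by $(N-J)_r(N+J+1)_r/(N+1)_r^2$. By Euler's
transformation, $T_z$ therefore acts by
\begin{equation}\label{eigen}
\begin{split}
&{}_2F_1(N-J,N+J+1;N+1;-z)\\
&\qquad=(1+z)^{-N}\,{}_2F_1(-J,J+1;N+1;-z).
\end{split}
\end{equation}
Comparison with (\ref{small}) shows that for $s<N$ the eigenvalue of $\Theta_s$ is
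\[
\prod_{i=1}^J(i+s)\prod_{i=J+1}^{N-1}(i-s)\Big/\prod_{i=2}^N(i+s).
\]
This holds for all $s$: after multiplication by the denominator, both sides are
polynomials in $s$ of degree less than $N$. Finally, termwise integration of
(\ref{eigen}) and the Chu--Vandermonde identity give
\[
\int_0^\infty z^N(1+z)^{-s-1}T_z\,dz=\frac{N!\,(s+J)!\,(s-J-1)!}{s!\,(s+N)!}
\]
on spin $J$. This implies (\ref{large}) when $N-1-J$ is odd.
\end{proof}

\begin{theor}\label{kernel}
Put $\kappa_N=(\frac12)_N/N!$. On $\Lambda^2V$ one has $2\mathcal S=-\kappa_NT_U$ with
\[
U(\sigma)=\int_0^\infty\frac{f(z)}{\sqrt{z(1+z)}}\,U_z(\sigma)\,dz,
\]
where $f\ge0$ depends only on $N$ and satisfies
\begin{equation}\label{fbound}
-\log(z+1/N)-1\le f(z)\le\log(1+1/z).
\end{equation}
\end{theor}
\begin{proof}
Set $c_s=(\frac12)_s/(2(s+1)!)$. Expanding the generating function of the Legendre
polynomials in powers of $1-\sigma$ gives, for $0\le\lambda\le1$,
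\[
\frac{\lambda^d}{2d+1}=\sum_{s\ge0}c_s(1+r)(1-r^2)^s\beta_s(d),\qquad
r=\frac{1-\lambda}{1+\lambda}.
\]
As $\Ha_d=\int_0^1\frac{1-\lambda^d}{1-\lambda}\,d\lambda$ and
$\frac{d\lambda}{1-\lambda}=-\frac{dr}{r(1+r)}$, it follows that
\[
\frac1{2d+1}=\sum_sc_s\beta_s(d),\qquad
\frac{\Ha_d}{2d+1}=\sum_sc_s\Big(\frac{\Ha_s}2-\log2\Big)\beta_s(d).
\]
The operator $\sum_d\Omega_d/(2d+1)$ is the average of the projection onto the
span of the vectors $e_a\otimes e_a$, so it vanishes on $\Lambda^2V$. Hence on
this space
\begin{equation}\label{Ssum}
-2\mathcal S=\sum_{s\ge0}c_s(\Ha_N-\Ha_s)\,\Theta_s.
\end{equation}

Put $\tau=z/(1+z)$. Let $b$ have the law $\mathrm{Beta}(\frac12,N+\frac12)$, and let
$I$ take the value $i\ge0$ with probability
$(N+\frac12)_i\,\tau^{N+1/2}(1-\tau)^i/i!$. Define
\[
f_1(z)=-\BE\log(\tau+(1-\tau)b),\qquad f_2(z)=\BE(\Ha_{N+I}-\Ha_N),
\]
and $f=(f_1+f_2)/2$. If $\tau$ is independent of $b$ and has the law
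$\mathrm{Beta}(s+\frac12,N-s)$, then $\tau+(1-\tau)b$ has the law
$\mathrm{Beta}(s+1,N-s)$. The mean of its logarithm is $\Ha_s-\Ha_N$. Therefore
\[
\frac{\kappa_N}2\binom N{s+1}\int_0^\infty\frac{f_1(z)\,z^s(1+z)^{-N}}{\sqrt{z(1+z)}}\,dz
=c_s(\Ha_N-\Ha_s)\qquad(s<N).
\]
By (\ref{small}), the terms with $s<N$ in (\ref{Ssum}) thus add up to
$\frac{\kappa_N}2\int f_1T_z\,dz/\sqrt{z(1+z)}$. Inserting (\ref{large}) with
$s=N+i$ shows directly that the other terms add up to the same integral with $f_2$.

Clearly $0\le f_1\le-\log\tau$, and $f_1\ge-\log(z+1/N)$ by Jensen's inequality.
Furthermore
\[
\log\frac{1+I}{N+1}\le\Ha_{N+I}-\Ha_N\le\log\Big(1+\frac I{N+1/2}\Big).
\]
We have $\BE I=(N+\frac12)/z$ and $\BE(1+I)^{-1}\le z/(N-\frac12)$. So Jensen's
inequality gives $-\log(2z)\le f_2\le\log(1+1/z)$.
\end{proof}

With $H_U$, $E(k)$ and $E_0(k)$ as in the introduction, Theorem \ref{convex},
Proposition \ref{average} and Theorem \ref{kernel} combine to
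\begin{equation}\label{reduction}
h_\varphi(\gamma)\ge h_\varphi(1)-\frac{\kappa_N}2\big(E(k)-E_0(k)\big).
\end{equation}

\section{A one-particle bound for positive interactions}\label{s4}

In this section $U(\sigma)\ge0$ is any bounded function. Let $c_a$ be the
annihilation operator of $e_a$ on $\Lambda^*V$, and $n_a=c_a^*c_a$. The vector
$\psi_b$ spans the degree $0$ part of $\Lambda^bV$, so it is an eigenvector of
$H_U$. Denote the eigenvalue by $E_0(b)$, and set
\[
v(a,b)=\<e_a\wedge e_b,T_U\,e_a\wedge e_b\>,\qquad
W_b=E_0(b+1)-E_0(b)=\sum_{a<b}v(a,b).
\]
The following inequality is an operator analogue of the calibration of a
nonlocal perimeter by a foliation \cite{Ca}, here by the circles of latitude.

\begin{theor}\label{calib}
One has $H_U\le\sum_bW_b\,n_b$.
\end{theor}
\begin{proof}
Put $c(x)=\sum_a\binom{N-1}a^{1/2}x^ac_a$. Then $H_U$ is an integral of the operators
$c(y)^*c(x)^*c(x)c(y)$ against a positive measure. This measure is invariant under
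rotations about the axis and under complex conjugation. Let $\mathcal A$ be the
average of one such operator over these symmetries. We may assume
$x=re^{(\theta+i\phi)/2}$ and $y=re^{-(\theta+i\phi)/2}$ with $r>0$. With
$w_a=\binom{N-1}a^{1/2}r^a$, $q=a-a'$ and $q'=a-b'$ we find
\[
\mathcal A=\sum_{a+b=a'+b'}w_aw_bw_{a'}w_{b'}\cos(\phi q)\,e^{\theta q'}\,
c_{b'}^*c_{a'}^*c_ac_b.
\]
The simultaneous exchange $a\leftrightarrow b$, $a'\leftrightarrow b'$ fixes the
monomial and changes the signs of $q$ and $q'$. So we may replace
$e^{\theta q'}$ by $\cosh\theta q'$. The exchange $a'\leftrightarrow b'$ changes the
sign of the monomial and interchanges $q$ and $q'$. So we may subtract the
symmetric coefficient $\cos\phi q\cos\phi q'$. The new coefficient
$\cos(\phi q)(\cosh\theta q'-\cos\phi q')$ vanishes for $q'=0$. Hence $\mathcal A$
is twice the sum of the terms with $q'=-\ell<0$. For these,
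\[
c_{b'}^*c_{a'}^*c_ac_b=\delta_{aa'}n_{a+\ell}-(c_a^*c_{a+\ell})^*(c_{a'}^*c_{a'+\ell}).
\]
Setting $O_{\ell,\pm}=\sum_aw_aw_{a+\ell}\,e^{\pm i\phi a}c_a^*c_{a+\ell}$, we obtain
\[
\mathcal A=\sum_{\ell>0}(\cosh\theta\ell-\cos\phi\ell)
\Big(2\sum_aw_a^2w_{a+\ell}^2\,n_{a+\ell}-\sum_\pm O_{\ell,\pm}^*O_{\ell,\pm}\Big).
\]
The operators $O_{\ell,\pm}$ annihilate every $\psi_b$. Thus $H_U$ is bounded above
by a linear combination of the $n_b$, with equality on every $\psi_b$. This
forces the coefficients to be the $W_b$.
\end{proof}

\begin{prop}\label{slope}
The sequence $W_b$ is increasing. For $U=U_z$ one has
\[
W_b-W_{b-1}\le\frac1{z\min(b,N-b)},\qquad 0\le W_b\le\frac2z.
\]
\end{prop}
\begin{proof}
The vector $\psi_{b-1}\wedge e_b$ is proportional to $\dG(J_+)\psi_b$, so its
eigenvalue is $E_0(b)$. Hence $W_b-W_{b-1}=v(b-1,b)\ge0$. The density
$|e_{b-1}\wedge e_b|^2$ is proportional to $\sigma(x,y)$ times the density of two
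independent points with uniform longitude and with $t$ of law
$\mathrm{Beta}(b,N-b)$. For such points $\BE\sigma=2b(N-b)/N^2$. As
$\sigma U_z(\sigma)\le1/(Nz)$, the first bound follows from
$v(b-1,b)=\BE(\sigma U_z)/\BE\sigma$. For the second one, use
\[
v(a,b)\le2\iint U_z\,|e_a(x)|^2|e_b(y)|^2,
\]
together with $\sum_a|e_a|^2=N$ and $\int_0^1U_z\,d\sigma\le1/(Nz)$.
\end{proof}

\section{The case of small degree}\label{s5}

From now on $U$ is the function of Theorem \ref{kernel}, $k\ge3$ and $N\ge2k$. The
letters $c,C$ denote positive absolute constants. We view the sphere as a sphere
$\mathbb S\subset\BR^3$ of radius $R=\sqrt{N/4k}$ and centre $(0,0,R)$, with the
pole $t=0$ at the origin. Then
\[
|x|^2=Nt/k=2Rx_3,\qquad|x-y|^2=N\sigma/k,
\]
and $\mathbb S$ has area $\pi N/k$. The cap $|x|\le1$ has area $\pi$ and its
boundary is the circle $t=t_0:=k/N$. Substituting $z=\zeta/k$, we write
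$U=\frac{\log k}{\sqrt k}K(|x-y|)$ with
\[
K(r)=\int_0^\infty\frac{F(\zeta)}{\sqrt\zeta}\Big(1+\frac{\zeta r^2}N\Big)^{-N-1}d\zeta,
\qquad F(\zeta)=\frac{f(\zeta/k)}{\sqrt{1+\zeta/k}\,\log k}.
\]
By (\ref{fbound}), $0\le F\le1+\log(1+1/\zeta)$. Also $F\to1$ locally uniformly on
$(0,\infty)$ as $k\to\infty$, uniformly in $N$. Hence $K(r)\to\sqrt\pi/r$. For
$M\ge2$ we split $K=K^\flat+K^\sharp$ into the integrals over $\zeta\le M$ and
$\zeta>M$. Then
\begin{equation}\label{tail}
K^\flat\le C_M,\qquad K(0)\le C\sqrt k,\qquad
\int_{\mathbb S}K^\sharp(|x-y|)\,dy\le CM^{-1/2}.
\end{equation}
We write $\<Y\>=\<\psi,Y\psi\>$ and $\<Y\>_0=\<\psi_k,Y\psi_k\>$.

\begin{theor}\label{local}
There are $\varepsilon>0$ and $k_1$ such that for $k\ge k_1$ and $N\ge2k$, every unit
lowest weight vector $\psi\in\Lambda^kV$ of degree $1\le p\le\varepsilon k^2$
satisfies $\<H_K\><\<H_K\>_0$.
\end{theor}

For a basis vector $e_{a_1}\wedge\dots\wedge e_{a_k}$, call an index $a$ excited if
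it is less than $k$ and unoccupied, or at least $k$ and occupied. Put
$d_a=|a-k+\frac12|$. The degree is the sum of the $d_a$ over the excited indices.
Let $\N$ be the number of these indices, and let $\D$ be the sum of $\min(d_a,k)$
over them. We regard $\N$ and $\D$ as diagonal operators. In degree $p\ge1$,
\begin{equation}\label{ND}
\N^2\le4\D,\qquad1\le\D\le p.
\end{equation}
For $0<\eta\le\frac12$ let $w=\{a:d_a<\eta k\}$ and $w'=\{a:d_a<\eta k/2\}$. Let $\D_w$
be the part of $\D$ coming from $w$. Denote by $P$ the projection onto
$e_0,\dots,e_{k-1}$, and put $Y^\circ=\dG(Y)-\tr(PY)$.

\begin{lemma}\label{number}
Let $\psi$ be a unit vector of degree $1\le p\le\varepsilon k^2$. For
$Y\in\mathrm{End}\,V$ put
$\delta=\|Y1_{w'}\|+\|Y^*1_{w'}\|+\|[P,Y]\|_{\rm HS}$. Then
$\|Y^\circ\psi_k\|\le\delta$ and
\[
\|Y^\circ\psi\|^2\le C\big(\delta^2+\|Y\|^2\sqrt\varepsilon/\eta\big)\<\D\>.
\]
\end{lemma}
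\begin{proof}
After exchanging $c_a$ and $c_a^*$ for $a<k$, the operator $Y^\circ$ is a sum of
four terms. Two of them create or annihilate a pair of excitations. Their norms on
$\psi$ are at most $C\|[P,Y]\|_{\rm HS}\|(\N+1)^{1/2}\psi\|$, by the standard bounds
for such operators \cite[Lemma 3.1]{BPS}. On $\psi_k$ only the creation term
survives, and it has norm at most $\delta$.

The other two terms are of the form $\dG(A)$ and act on the excited indices
$\ge k$ and $<k$ respectively. Here $A^*A\le2\delta^2+2\|Y\|^2(1-1_{w'})$. By the
Cauchy--Schwarz inequality, $\|\dG(A)\psi\|^2\le\<\N\dG(A^*A)\>$. At most
$2\D/(\eta k)$ excited indices lie outside $w'$, and $\N\le2\sqrt\varepsilon k$.
Now apply (\ref{ND}).
\end{proof}

Let $S_q$ be the shift $e_{a+q}\mapsto e_a$ restricted to $a,a+q\in w$, and put
$Z_q=\dG(S_q)$, so that $Z_{-q}=Z_q^*$. The next lemma is a finite version of
Kronig's identity \cite{Kr}.

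\begin{lemma}\label{kronig}
One has $\sum_{q>0}Z_q^*Z_q\le\D_w$. For $q>0$ and every unit vector $\psi$,
\[
\|Z_q^*\psi\|^2\le\|Z_q\psi\|^2+\|Z_q^*\psi_k\|^2,\qquad\|Z_q^*\psi_k\|^2\le q.
\]
\end{lemma}
\begin{proof}
All indices are in $w$. We have
\[
\sum_{q>0}Z_q^*Z_q=\sum_{a<b}n_b-\sum_{q>0}\sum_{a,a'}c_{a+q}^*c_{a'}^*c_ac_{a'+q}.
\]
The quartic terms for $q$ and $-q$ agree, and their sum over all $q\in\BZ$
vanishes by antisymmetry. So their sum over $q>0$ is $\sum_{a<b}n_an_b$. Thus
$\sum_{q>0}Z_q^*Z_q=\sum_{a<b}(1-n_a)n_b$. If $w$ contains $r_+$ excited indices
$\ge k$ and $r_-$ excited indices $<k$, this count equals
$\D_w-(r_+-r_-)^2/2$.

Finally, $[S_q,S_q^*]$ is diagonal, with entries $\ge0$ for $a<k$ and $\le0$ for
$a\ge k$, and with at most $q$ entries equal to $1$. So the expectation of
$[Z_q,Z_q^*]$ is largest in $\psi_k$, and $Z_q\psi_k=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
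Fix $M$. In this proof, $o(1)$ denotes a quantity which can be made arbitrarily
small, uniformly in $N$, $\psi$ and the variable $\xi$ below, by choosing first
$\eta$ small and then $\varepsilon$ small and $k$ large. The constants $c,C$ do not
depend on $M$ or $\eta$.

\emph{The short range part.} For $U_{\zeta/k}$, Proposition \ref{slope} gives
$|W_a-W_k|\le C\zeta^{-1}\min(d_a,k)$. Here the first bound is used for
$|a-k|\le k/2$ and the second one otherwise. We integrate over $\zeta>M$ and
obtain from Theorem \ref{calib}
\begin{equation}\label{est1}
\<H_{K^\sharp}\>-\<H_{K^\sharp}\>_0\le CM^{-1/2}\<\D\>.
\end{equation}

\emph{Decomposition of the smooth part.} We have
$(1+\zeta r^2/N)^{-N-1}=\BE e^{-\zeta r^2G/N}$, where $G$ has the Gamma law with
parameter $N+1$. So $K^\flat$ is a positive mixture of Gaussians $e^{-sr^2}$. For
large $k$ the mixture gives mass at least $c$ to $s\in[\frac12,3]$. Furthermore
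\[
K^\flat(|x-y|)=\int_{\BR^3}e^{i\xi\cdot(x-y)}\,d\nu(\xi),\qquad\nu\ge0,\qquad
\int(1+|\xi|)^4d\nu\le C_M.
\]
Let $T_\xi$ be the Toeplitz operator of $e^{i\xi\cdot x}$ on $V$. The operator
$\int T_\xi^*T_\xi\,d\nu$ is invariant, hence scalar. So up to a constant,
$H_{K^\flat}$ equals $\frac12\int\dG(T_\xi)^*\dG(T_\xi)\,d\nu$. With
$\Phi(A)=\int\tr(T_\xi^*A)\,T_\xi\,d\nu$ this yields
\begin{equation}\label{split}
\<H_{K^\flat}\>-\<H_{K^\flat}\>_0=\<\Phi(P)^\circ\>
+\frac12\int\big(\|T_\xi^\circ\psi\|^2-\|T_\xi^\circ\psi_k\|^2\big)\,d\nu.
\end{equation}
Let $K_q(t,t')$ be the $q$-th Fourier coefficient of $K^\flat(|x-y|)$ with respect
to the difference of the longitudes, and put $g_q=K_q(t_0,t_0)$. For a Gaussian,
this coefficient is a positive factor independent of $q$ times $I_q(2s\rho\rho')$.
Here $I_q$ is the modified Bessel function and $\rho,\rho'$ are the radii of the
two circles. At $t_0$ one has $\frac12\le\rho^2\le1$. Hence
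\begin{equation}\label{gap}
K_q\ge0,\qquad g_1\ge g_2\ge g_3\ge\dots,\qquad g_1-g_2\ge c.
\end{equation}

We shall use three elementary facts. Under $\pi_a$, the variable $|x|^2$ has mean
$\frac{N(a+1)}{(N+1)k}$ and variance at most $(a+1)/k^2$. Points of equal longitude
on the circles $t$ and $t_0$ have distance at most $\big||x|^2-1\big|$. For fixed
$q$ and $k/2\le a\le3k/2$, the difference $\sqrt{\pi_{a+q}}-\sqrt{\pi_a}$ tends to
$0$ in $L^2$ as $k\to\infty$.

\emph{The linear term.} The matrix $\Phi(P)$ is diagonal, with real entries
$\Phi_a$. The map $\Phi$ is equivariant, and $[J_+,P]$ has the single nonzero entry
$A_k$ at $(k,k-1)$. So the identity $[J_+,\Phi(P)]=\Phi([J_+,P])$ reads
\[
\Phi_{a-1}-\Phi_a=\frac{A_k}{A_a}\iint K_1(t,t')
\sqrt{\pi_{a-1}\pi_a}(t)\,\sqrt{\pi_{k-1}\pi_k}(t')\,dt\,dt'.
\]
This is always nonnegative, and it equals $g_1+o(1)$ for $a\in w$. It is at least
$c$ for $k/2\le a\le3k/2$, because the measures then concentrate on circles with
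$\rho\ge c$ and $|x|\le2$. Now $\Phi(P)^\circ$ is minus the sum of
$|\Phi_a-\frac12(\Phi_{k-1}+\Phi_k)|$ over the excited indices. Therefore
\begin{equation}\label{est2}
\<\Phi(P)^\circ\>\le-g_1\<\D_w\>-c\<\D-\D_w\>+o(1)\<\D\>.
\end{equation}

\emph{The quadratic term.} One has
\[
(T_\xi)_{a,a+q}=\int\phi_q(\xi,t)\sqrt{\pi_a\pi_{a+q}}\,dt,
\]
where $\phi_q(\xi,t)$ is a Fourier coefficient of $e^{i\xi\cdot x}$ on the circle
$t$. Put $\phi_q=\phi_q(\xi,t_0)$, so that $\int|\phi_q|^2d\nu=g_{|q|}$. Define
\[
Y_\xi=T_\xi-\phi_0\,\mathrm{id}-\sum_{q\ne0}\phi_qS_q,\qquad
Z_\xi=\sum_{q\ne0}\phi_qZ_q.
\]
Then $\|Y_\xi\|\le2$ and $T_\xi^\circ=Z_\xi+Y_\xi^\circ$. Two integrations by parts
give
\[
|\phi_q(\xi,t)|\le C(1+|\xi|^2)(1+|x|^2)/(1+q^2).
\]
Hence $|(Y_\xi)_{a,a+q}|\le C(1+|\xi|^2)/(1+q^2)$ whenever one of the two indices is
less than $2k$. For fixed $q$ and $a,a+q\in w$, the three facts above show that
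this entry is $(1+|\xi|)\,o(1)$. We sum over the diagonals, noting that the
$q$-th diagonal of $[P,Y_\xi]$ has at most $|q|$ nonzero entries. Thus the
quantity $\delta$ of Lemma \ref{number} is $(1+|\xi|^2)\,o(1)$ for $Y_\xi$.

The vectors $Z_q\psi$ have distinct degrees. So Lemma \ref{kronig} gives
\[
\|Z_\xi\psi\|^2-\|Z_\xi\psi_k\|^2\le\sum_{q>0}(|\phi_q|^2+|\phi_{-q}|^2)\|Z_q\psi\|^2.
\]
It also shows that $\|Z_\xi\psi\|^2$ and $\|Z_\xi\psi_k\|^2$ are at most
$C(1+|\xi|)^4\<\D\>$. By Lemma \ref{number} and (\ref{gap}), the last term of
(\ref{split}) is therefore at most
\begin{equation}\label{est3}
g_1\|Z_1\psi\|^2+g_2\<\D_w\>+o(1)\<\D\>.
\end{equation}

\emph{The lowest weight condition.} Write $J_+^*/A_k=S_1+Y+Y'$, where $Y'$ consists
of the entries $A_a/A_k$ at $(a-1,a)$ with $a>2k$. Then $\|Y\|\le2$ and $[P,Y]=0$,
and the entries of $Y$ inside $w$ are $O(\eta)$. By Lemma \ref{number},
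$\|\dG(Y)\psi\|^2=o(1)\<\D\>$. The operator $Y'$ involves only indices $\ge2k$, of
which at most $\D/k$ are occupied. Moreover $A_a^2/A_k^2\le4d_a/k$ for these
indices. The Cauchy--Schwarz inequality gives
\[
\|\dG(Y')\psi\|^2\le\frac{\<\D\>}k\cdot\frac{4p}k\le4\varepsilon\<\D\>.
\]
Since $\dG(J_+^*)\psi=0$, we conclude that $\|Z_1\psi\|^2=o(1)\<\D\>$.

Adding (\ref{est1}), (\ref{est2}) and (\ref{est3}) and using (\ref{gap}), we find
\[
\<H_K\>-\<H_K\>_0\le\big(-c+CM^{-1/2}+o(1)\big)\<\D\>.
\]
This is negative if we choose $M$, then $\eta$, and then $\varepsilon$ and $k_1$.
\end{proof}

\section{Asymptotics of the largest eigenvalue}\label{s6}

Consider a sequence of pairs $(k,N)$ with $k\to\infty$ and $N\ge2k$. In this
section $E(j)$ and $E_0(j)$ refer to $H_K$ on $\Lambda^jV$, where $K$ is the kernel
attached to $(k,N)$. Let $\psi\in\Lambda^kV$ be a unit lowest weight vector of
degree $p$ with $H_K\psi=E(k)\psi$.

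\begin{theor}\label{global}
\begin{itemize}
\item[(i)] One has $E(k)=E_0(k)+o(k^2)$, and $E_0(k)\ge ck^2$ for large $k$.
\item[(ii)] If $E(k)-E(k-1)\ge c'k$ for a fixed $c'>0$, then $p=o(k^2)$.
\end{itemize}
\end{theor}

Let $(x_1,\dots,x_k)\in\mathbb S^k$ be random with density $|\psi|^2$. Then
$E(k)=\binom k2\BE K(|x_1-x_2|)$. A unit vector in any $\Lambda^jV$ has
one-particle density at most $N/\mathrm{area}(\mathbb S)=k/\pi$. Applying this
with $x_1,\dots,x_r$ fixed, we get for every function $\chi\ge0$
\begin{equation}\label{pauli}
\BE\sum_{j>r}\chi(x_1,\dots,x_r;x_j)\le\frac k\pi\,\BE\int_{\mathbb S}\chi(x_1,\dots,x_r;y)\,dy.
\end{equation}

\begin{lemma}\label{riesz}
Let $\chi\ge0$ be a decreasing Lipschitz function on $[0,\infty)$ with compact
support. Then
\[
\BE\chi(|x_1-x_2|)\le\pi^{-2}\iint_{|x|,|y|\le1}\chi(|x-y|)\,dx\,dy+o(1).
\]
For $\psi_k$ in place of $\psi$, equality holds up to $o(1)$.
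\end{lemma}
\begin{proof}
Fix a small $\delta>0$ and divide $\mathbb S$ into cells of diameter at most $\delta$
and area at least $c\delta^2$. Let $n_Q$ be the number of points in a cell $Q$, and
$\lambda_Q=k|Q|/\pi$. By (\ref{pauli}),
\[
\BE\,n_Q(n_Q-1)\cdots(n_Q-r)\le\lambda_Q^r\,\BE n_Q.
\]
So for fixed $r$ and large $k$, the expected fraction of points in cells with
$n_Q>(1+\delta)\lambda_Q$ is at most $(1+\delta/2)^{-r}$. Hence this fraction tends
to $0$. Let $\varrho$ be the function equal to $\min(1,n_Q/\lambda_Q)$ on $Q$. Then
\[
\BE\chi(|x_1-x_2|)\le\pi^{-2}\,\BE\iint\chi(|x-y|)\varrho(x)\varrho(y)\,dx\,dy+C_\chi\delta+o(1).
\]
We have $0\le\varrho\le1$ and $\int\varrho\le\pi$. By the rearrangement inequality
on the sphere \cite{BT} and the bathtub principle, the double integral is
largest among such functions for the indicator of a cap of area $\pi$. This
proves the inequality.

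For $\psi_k$, the density of $x_1$ is $\pi^{-1}$ times the probability that a binomial
variable with parameters $N-1$ and $t$ is less than $k$. Its $L^1$-distance from
$\pi^{-1}1_{|x|\le1}$ tends to $0$. As $\psi_k$ is decomposable, the density of
$(x_1,x_2)$ is at most $\frac k{k-1}$ times the product of its marginals. Equality
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
We may pass to subsequences. So assume that the laws of $|x_1-x_2|$ for $\psi$ and
$\psi_k$ converge weakly on $[0,\infty]$ to $\mu$ and $\mu_0$. By Lemma \ref{riesz},
$\mu_0$ is supported in $[0,2]$ and $\mu([0,r])\le\mu_0([0,r])$ for all $r$. The
functions $K^\flat$ converge uniformly to
$\int_0^M\zeta^{-1/2}e^{-\zeta r^2}d\zeta$. The mean of $K^\sharp$ is at most
$CM^{-1/2}$ by (\ref{tail}) and (\ref{pauli}). Therefore
\[
\frac{2E(k)}{k^2}\to\int\frac{\sqrt\pi}r\,d\mu,\qquad
\frac{2E_0(k)}{k^2}\to\int\frac{\sqrt\pi}r\,d\mu_0.
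\]
Since $E(k)\ge E_0(k)$, it follows that $\mu=\mu_0$. This proves (i).

\emph{Reduction of (ii) to uniform integrability.} The vector $\psi$ has spin
$J=k(N-k)/2-p$. Let $\mathbf n_i$ be the unit normal at $x_i$. Its Toeplitz operator
is $2/(N+1)$ times the angular momentum, so
\begin{equation}\label{spin}
\BE\,\mathbf n_1\cdot\mathbf n_2=\frac{4J(J+1)-k(N^2-1)}{k(k-1)(N+1)^2}.
\end{equation}
As $|x_1-x_2|^2=2R^2(1-\mathbf n_1\cdot\mathbf n_2)$, the mean of $|x_1-x_2|^2$ for
$\psi$ exceeds that for $\psi_k$ by at least $p/(4k^2)$. For $\psi_k$ one has
$\BE|x_1|^4\le C$. Since $\mu=\mu_0$, it thus suffices to show that $|x_1|^2$ is
uniformly integrable for $\psi$. This is clear if $R$ is bounded, so assume
$R\to\infty$.

\emph{The centre of mass.} Put $\bar x=\frac1k\sum x_i$, $\Xi=\frac1k\sum|x_i|^2$ and
$I=\BE\Xi\ge\frac12$. We claim that
\begin{equation}\label{centre}
\BE|\bar x|^2=o(I),\qquad\BE\Xi^2\le2I^2.
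\end{equation}
Indeed, $\mathbf n_1\cdot\mathbf n_2\to1$ in probability. So (\ref{spin}) shows that
\[
u:=\BE\,t(x_1)=\frac12-\frac J{k(N+1)}\to0.
\]
Now $\BE\bar x=(0,0,I/2R)$ has squared length $Iu$. By (\ref{spin}) the variance of
$\sum\mathbf n_i$ is $2k/(N+1)+4J/(N+1)^2\le4k/N$, so that of $\bar x$ is at most
$k^{-2}$. The joint law of the $t(x_i)$ is a mixture of products
$\pi_{a_1}\otimes\dots\otimes\pi_{a_k}$, all with the same value of $\sum a_i$.
Hence $\Xi$ has variance at most $I/k^2$. This proves (\ref{centre}).

Fix $\ell\ge18$ and put $g(x)=(|x|-\ell)_+^2$. We show next that
\begin{equation}\label{cluster}
\BE\big[g(x_1)\,1_{|x_1-x_2|\le\ell/2}\big]=o(I).
\end{equation}
Let $\Delta$ be the fraction of the $k^2$ pairs $(i,j)$ with $|x_i-x_j|>3$. Then
$\BE\Delta\to0$, because $\mu$ is supported in $[0,2]$. Among the points there is
one, $x_*$, from which at most $\Delta k$ points are farther than $3$. It satisfies
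$|x_*-\bar x|\le3+\Delta|x_*|+\sqrt{\Delta\Xi}$. If $\Delta\le\frac12$, this gives
$|x_*|\le6+2|\bar x|+2\sqrt{\Delta\Xi}$. A point with $|x_i-x_*|\le\ell/2+3$ then has
$g(x_i)\le8|\bar x|^2+8\Delta\Xi$. Any other $x_i$ has at most $\Delta k$ points within
distance $\ell/2$. Hence
\[
k^{-2}\sum_{i,j}g(x_i)\,1_{|x_i-x_j|\le\ell/2}\le8|\bar x|^2+9\Delta\Xi,
\]
and this is trivially true for $\Delta>\frac12$ as well. Now (\ref{cluster}) follows
from (\ref{centre}) and the Cauchy--Schwarz inequality.

\emph{Removing one point.} We use the multiplier argument from Lieb's bound on
ionisation \cite{Li}. Let $G\ge0$ be the Toeplitz operator of $g$, acting on the
first factor of $V\otimes\Lambda^{k-1}V$. Put $\Gamma=\<G\>=\BE g(x_1)$ and
$\mathcal V=\sum_{j\ge2}K(|x_1-x_j|)$. The part of $H_K$ not involving $x_1$ commutes
with $G$ and is at most $E(k-1)$. Pairing $H_K\psi=E(k)\psi$ with $G\psi$ therefore
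gives
\begin{equation}\label{lieb}
c'k\,\Gamma\le\mathrm{Re}\,\<G\psi,\mathcal V\psi\>
\le\BE[g(x_1)\mathcal V]+\|(G-g)\psi\|\,(\BE\mathcal V^2)^{1/2}.
\end{equation}
By (\ref{tail}) and (\ref{pauli}), $\BE\mathcal V^2\le Ck^2$. The sections $(G-g)e_a$
are mutually orthogonal, and their squared norms are the variances of $g$ under
$\pi_a$. The Poincar\'e inequality for the Beta law bounds these by
\[
\frac1{N+1}\int t(1-t)\Big(\frac{dg}{dt}\Big)^2\pi_a\,dt\le\frac1k\int g\,\pi_a\,dt.
\]
Thus $\|(G-g)\psi\|^2\le\Gamma/k$.

To estimate $\BE[g(x_1)\mathcal V]$ we treat $K^\sharp$ by (\ref{tail}) and
(\ref{pauli}). For large $k$ we have $K^\flat\le C/\ell$ at distances greater than
$\ell/2$. The remaining part is controlled by (\ref{cluster}), where
$I\le2\ell^2+2\Gamma$. So (\ref{lieb}) becomes
\[
c'\Gamma\le C(M^{-1/2}+\ell^{-1})\,\Gamma+o(1)(\Gamma+1).
\]
For $M$ and $\ell$ large enough this forces $\Gamma\to0$. Hence $|x_1|^2$ is
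uniformly integrable.
\end{proof}

\section{Application to the arithmetic standard conjectures}

We return to the kernel $U$, which depends on $N$ but not on $k$. Thus $E(k)$ and
$E_0(k)$ have the same meaning as in the introduction.

\begin{proof}[Proof of Theorem \ref{spectral}]
Put $\delta(k)=E(k)-E_0(k)\ge0$ and $b_k=\sqrt k\log k$. By Theorem \ref{global}(i),
\begin{equation}\label{rough}
\delta(k)=o(kb_k),\qquad E_0(k)\ge c\,kb_k
\end{equation}
for large $k$, uniformly in $N\ge2k$. The $W_b$ are increasing, so
\[
E_0(k)-E_0(k-1)\ge E_0(k)/k\ge c\,b_k.
\]
There is a $k_2$ such that for $k_2\le k\le N/2$, the inequality $\delta(k)>0$ implies
$E(k)-E(k-1)<c\,b_k/2$. Otherwise Theorem \ref{global}(ii) would apply to a sequence
of counterexamples. Their lowest weight eigenvectors would have degree
$1\le p=o(k^2)$ and eigenvalue greater than $E_0(k)$, contradicting
Theorem \ref{local}.

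In this range, $\delta(k)>0$ therefore implies $\delta(k-1)>\delta(k)+c\,b_k/2$. If
$k\ge2k_2$ we can iterate this, with $N$ fixed, down to $k'=\lceil k/2\rceil$. We get
\[
\delta(k')\ge\frac c2\,(k-k')\,b_{k'}.
\]
For large $k$ this contradicts (\ref{rough}), applied to $k'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Statement (b) for $p=0$ says that $\adeg\hat L^{n+1}>0$. Conversely, assume this
inequality, that is, $h_\varphi(1)>0$. By (\ref{reduction}) and Theorem
\ref{spectral}, $h_\varphi(\gamma)\ge h_\varphi(1)>0$ for all nonzero primitive
$\gamma$. Proposition \ref{crit} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By (\ref{fbound}), $U$ is bounded by an absolute constant. Hence $\delta(k)\le Ck_0^2$
for $k<k_0$, while $\delta(k)=0$ for $k_0\le k\le N/2$. As $\kappa_N\le N^{-1/2}$,
Eq.~(\ref{reduction}) gives $h_\varphi(\gamma)\ge h_\varphi(1)-Ck_0^2N^{-1/2}$ on every
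Grassmannian. The result follows from Proposition \ref{crit}.
\end{proof}

\end{document}
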